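\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Realizing graphs of cylinders]{Realizing graphs of cylinders in flat surfaces with poles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tahar proved that every combinatorially admissible graph of cylinders in a stratum of $1$-forms or quadratic differentials of infinite area is realized by parallel cylinders. He deduced a characterization of the strata in which all surfaces have finitely many saddle connections. We give short elementary proofs of both statements. Each piece of the surface is built from a plane tree, with the right singularities and with horizontal cylinders from the start. The finiteness statement requires no dynamics and comes with an explicit bound.
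\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A meromorphic $1$-form ($k=1$) or quadratic differential ($k=2$) on a compact Riemann surface defines a flat metric with conical singularities, see \cite{Bo,St}. A pole of order at least $k$ makes the area infinite. In that case the saddle connections, which are the geodesic segments with conical endpoints and regular interior, may be finite in number. In \cite{Ta}, Tahar determines the strata where this always happens. His main theorem describes all the ways in which disjoint cylinders can decompose a surface of a given stratum.

The proof in \cite{Ta} builds pieces with one conical singularity around convex polygons, adds handles, and breaks up the singularity by a surgery which is not local when $k=2$. The pieces are matched through a case analysis of a linear system. The cylinders are then made parallel by a limiting process, the contraction flow, which rests on a study of the directional dynamics. The application to saddle connections also uses a theorem of Vorobets on periodic geodesics. The pieces can now be extracted from the classification of residues by Gendron and Tahar \cite{GT1,GT2}, but that classification is much longer than the original proof.

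In this paper, we replace these steps by one explicit construction on the sphere (Lemma~\ref{lem:tree}). It is the same for both values of $k$ and for any number of singularities. Its simplicity comes from leaving the period of one pole unprescribed. We draw on three groups of earlier ideas:\newline
- gluing cylinders and half-planes along a metric graph, see \cite{Bo,St}. The closest constructions are those of Gupta from metric trees \cite[Section 4.2]{Gu}, of Zorich from ribbon graphs \cite{Zo}, and of Gendron and Tahar for $1$-forms with one zero and real residues \cite{GT3}.\newline
- joining one piece per vertex along poles of order $k$, with residues carried by the cycles of the graph when $k=1$. This is the outline of \cite[Section 6]{Ta}, see also \cite{MUW}.\newline
- forming a loop of index zero from two saddle connections found by the pigeonhole principle. Tahar does this for $1$-forms in \cite[Section 8]{Ta0} and \cite[Section 8]{Ta}.

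\section{Statement of main results}

Throughout, $k\in\{1,2\}$. The stratum $\mathcal{H}=\mathcal{H}^{k}(a_1,\dots,a_n,-b_1,\dots,-b_p)$ consists of the $k$-differentials with $n\geq1$ conical singularities of nonzero orders $a_i>-k$ and $p\geq1$ poles of orders $b_j\geq k$. We reserve the word \emph{pole} for the latter. The list of these numbers is the \emph{pattern} of $\mathcal{H}$, and its sum is $k(2g-2)$, where $g$ is the genus. As in \cite{Ta}, quadratic differentials are allowed to be squares. For $k=1$ we exclude the case $p=b_1=1$, where the residue theorem shows that $\mathcal{H}$ is empty.

\subsection{Graph representations}

\begin{defn}[{\cite[Definition 2.1]{Ta}}]\label{def:rep}
Let $G$ be a connected graph, with loops and multiple edges allowed, whose vertices $0,\dots,s$ have valencies $v_0,\dots,v_s$. Let $f_0,\dots,f_s$ be a partition of the pattern of $\mathcal{H}$ and let $w_0,\dots,w_s\geq0$ be integers. These data form a \emph{graph representation of level $s$} of $\mathcal{H}$ if:\newline
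(i) every $f_i$ contains a conical singularity,\newline
(ii) the sum of $f_i$ is $k(v_i+2w_i-2)$,\newline
(iii) when $k=1$, every separating edge of $G$ has a pole on each side.
\end{defn}

Let $F$ be a family of cylinders of finite area in a surface $X\in\mathcal{H}$, with disjoint interiors and bounded by saddle connections. Cut $X$ along one closed geodesic in each of them. The pair $(X,F)$ \emph{realizes} the representation if the dual graph of this decomposition is $G$, and the $i$-th component has genus $w_i$ and carries the singularities $f_i$.

\begin{thm}[{\cite[Theorem 2.3]{Ta}}]\label{thm:main}
Every graph representation of $\mathcal{H}$ is realized by a pair $(X,F)$ in which all the cylinders of $F$ are horizontal.
\end{thm}

\subsection{Irreducible strata}

A stratum is \emph{irreducible} if $g=0$ and it has no graph representation of positive level. We write $|SC|$ for the number of saddle connections of a surface.

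\begin{cor}[{\cite[Corollary 2.4]{Ta}}]\label{cor:main}
The stratum $\mathcal{H}$ is irreducible if and only if $|SC|<\infty$ for all its surfaces.
\end{cor}

We prove the direct implication in a quantitative form. For $k=1$, a quadratic bound is already given in \cite[Corollary 2.6]{Ta}. It comes from a separate theorem on chambers, which we neither use nor reprove.

\begin{prop}\label{prop:bound}
Set $N=\sum_{i=1}^{n}(2a_i/k+2)$. Every surface of an irreducible stratum satisfies $|SC|\leq N(N-1)/2$.
\end{prop}

The paper is organized as follows:\newline
- Section 3 recalls how a graph on the sphere defines a differential.\newline
- Section 4 constructs the pieces.\newline
- Section 5 assembles them and proves Theorem~\ref{thm:main}.\newline
- Section 6 proves Proposition~\ref{prop:bound} and Corollary~\ref{cor:main}.

\section{Flat structures defined by graphs}

This section contains the only facts on differentials that we use. They are the standard local models, see \cite{St}, \cite{Bo} and \cite[Section 2.2]{GT2}.

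\subsection{Local models}

The flat metric of a $k$-differential $\phi$ is that of the quadratic differential $q=\phi^{2/k}$, whose orders are those of $\phi$ multiplied by $2/k$. A point of order $A\geq-1$ of $q$ has angle $(A+2)\pi$. A half-infinite cylinder ends at a pole of order $2$ of $q$. An end formed by $d\geq1$ half-planes, glued cyclically along half-lines of their boundaries, is a pole of order $d+2$ of $q$.

Every pole of order $k$ of $\phi$ is the end of a maximal open half-infinite cylinder. Since $n\geq1$, the boundary of this cylinder contains a conical singularity. When the cylinder is horizontal, the \emph{period} of the pole is the following nonzero real number. For $k=2$, it is the circumference. For $k=1$, it is $2\pi\sqrt{-1}$ times the residue, that is, the circumference with sign $+$ for a cylinder going up and sign $-$ for a cylinder going down.

\subsection{Diagrams}

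A \emph{diagram} consists of a finite connected graph in the oriented sphere with positive edge lengths, one point called a pole in each face, and finitely many noncrossing \emph{rays}. A ray runs inside a face from a vertex to the pole, and has infinite length. Rays count in the valencies, which are assumed to be positive.

The edges and the rays cut the sphere into \emph{regions}. Replace every face without rays by a horizontal half-infinite cylinder whose circumference is the perimeter of the face. Replace every other region by a horizontal half-plane. Gluing these isometrically along the edges and rays gives a quadratic differential $q$ on the sphere. By the local models, a vertex of valency $\nu$ has order $\nu-2$, a pole reached by $d\geq0$ rays is a pole of order $d+2$, and there is no other singularity.

If all the numbers $\nu$ and $d$ are even, the regions have a checkerboard colouring by signs $+$ and $-$. Let the positive cylinders and half-planes go up from their boundary, and the negative ones go down. All gluings are then translations, so $dz$ defines a $1$-form whose square is $q$. For $k=1$, diagrams are understood to be even and coloured.

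In both cases, a diagram defines a $k$-differential whose poles of order $k$ have horizontal cylinders. The period of such a pole is the perimeter of its face, taken with the sign of the face if $k=1$.

\section{Differentials on the sphere with prescribed periods}

\begin{lem}\label{lem:tree}
Let $(a_1,\dots,a_n,-b_0,\dots,-b_m)$ be a pattern of sum $-2k$ with $n\geq1$, $m\geq0$ and $b_0\geq2$. For each $j\geq1$ such that $b_j=k$, let $r_j$ be a nonzero real number, positive if $k=2$. Then some diagram defines a $k$-differential with this pattern in which these poles have periods $r_j$.
\end{lem}

\begin{proof}
Set $A_i=2a_i/k$, $B_j=2b_j/k$ and
\[
M=(B_0-2)+B_1+\dots+B_m=A_1+\dots+A_n+2 .
\]
Consider the list formed by the $n$ numbers $A_i+2$ and by $M$ ones. These are $n+M$ positive integers with sum $2(n+M)-2$, so they are the valencies of a tree. (By induction: while there are more than two entries, delete a $1$ and decrease a larger entry by one.) Draw this tree in a closed disk of the plane so that it meets the boundary circle exactly at the $M$ additional leaves, which we call \emph{tips}.

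Divide the tips into $m$ blocks of consecutive tips, of sizes $B_1,\dots,B_m$, and $B_0-2$ single tips. Outside the disk, join the first and last tips of the $j$-th block by an arc running along the block. Place a pole $P_j$ between this arc and the disk, and join the other $B_j-2$ tips of the block to $P_j$. Join the single tips to $P_0=\infty$, see Figure~\ref{fig:tree}.

Now stop regarding the tips as vertices. We are left with $n$ vertices of valencies $A_i+2$, with $B_j-2$ rays to each $P_j$, with $n-1$ inner edges forming a tree, and with one further edge $e_j$ for each block. Contracting the inner edges turns the graph into a bouquet of $m$ unnested circles surrounding $P_1,\dots,P_m$. Hence each face contains exactly one pole, and the orders are the required ones whatever the lengths.

For $j\geq1$, the boundary of the face of $P_j$ runs once along $e_j$ and otherwise only along inner edges. Give the inner edges a total length smaller than every $|r_j|/2$. If $b_j=k$, we can then choose a positive length for $e_j$ so that this face has perimeter $|r_j|$. Give the remaining edges length $1$. This settles the case $k=2$.

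If $k=1$, all the $A_i$ and $B_j$ are even and there are at least two single tips. Choose the cyclic order so that the blocks with $r_j>0$ come just before one given single tip, and those with $r_j<0$ come just after it. Across the edges $e_j$, the faces of these two groups border the two regions adjacent to the ray through that tip. Choose the colouring in which the first region is negative. The second is then positive, and every period has the required sign.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[black!8] (0,0) circle (1);
\coordinate (A) at (-0.25,0);
\coordinate (B) at (0.5,0);
\coordinate (C) at (-0.8,0);
\draw[very thick] (C)--(A)--(B);
\draw (B)--(30:1) .. controls (35:2.6) and (85:2.6) .. (90:1)--(A);
\draw (A)--(210:1) .. controls (232:3.6) and (308:3.6) .. (330:1)--(B);
\draw[dashed] (A)--(270:1)--(270:1.6);
\draw[dashed,->] (A)--(150:1)--(150:2.3) node[left] {$P_0=\infty$};
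\foreach \x in {A,B,C} \fill (\x) circle (2pt);
\draw[fill=white] (60:1.25) circle (2pt);
\node at (60:1.58) {$P_1$};
\draw[fill=white] (270:1.6) circle (2pt);
\node at (0.35,-1.6) {$P_2$};
\node at (60:2.25) {$e_1$};
\node at (1.45,-1.6) {$e_2$};
\end{tikzpicture}
\caption{A diagram for $\mathcal{H}^{2}(-1,4,1,-3,-2,-3)$. The inner edges are thick and the rays are dashed.}\label{fig:tree}
\end{figure}

Lemma~\ref{lem:tree} covers every pattern of genus zero except those of $1$-forms with only simple poles. For these, we join the two rays of a double pole.

\begin{lem}\label{lem:simple}
Let $k=1$, let $(a_1,\dots,a_n,-1^{m+2})$ be a pattern of sum $-2$, and let $r_1,\dots,r_m$ be nonzero real numbers. For every large enough $R>0$, some diagram defines a $1$-form with this pattern and with periods $r_1,\dots,r_m$, $R$ and $-R-\sum_j r_j$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:tree} to $(a_1,\dots,a_n,-2,-1^{m})$. Two rays reach $P_0$, and they divide its face into a positive and a negative region. Regard their union as one edge of length $L>0$, and put a pole in each of the two new faces. The positive one has period $L+c$, where $c$ does not depend on $L$. Take $L=R-c$. The last period is given by the residue theorem.
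\end{proof}

\section{Realization of graph representations}

We may assume that all the weights $w_i$ vanish. Indeed, replacing $w_i$ by $w_i$ new loops at the vertex $i$ preserves conditions (i)--(iii). Once the new representation is realized, we remove the cylinders of these loops from the family $F$, and they become $w_i$ handles of the $i$-th component.

Let $\mu_i$ be the pattern obtained from $f_i$ by adding a pole of order $k$ for each half-edge of $G$ at $i$. It contains a conical singularity by (i), and its sum is $-2k$ by (ii). It suffices to realize every $\mu_i$ by a diagram so that the periods satisfy
\begin{equation}\label{eq:match}
r_{h'}=(-1)^{k}r_{h}\qquad\text{whenever $h$ and $h'$ are the two halves of an edge of $G$.}
\end{equation}
Indeed, we then truncate the cylinders of $h$ and $h'$ at height $1$ and glue the two boundary circles, by a translation if $k=1$ and by a half-turn if $k=2$. Each edge of $G$ becomes a horizontal cylinder bounded by saddle connections. The resulting surface is connected and belongs to $\mathcal{H}$, and cutting along the glued circles gives back the truncated spheres.

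\begin{proof}[Proof of Theorem~\ref{thm:main} for $k=1$]
Form a graph $\widehat G$ by adding to $G$ a new vertex $\ast$, joined to each vertex $i$ by one edge for every pole of $f_i$. The poles of $\mu_i$ now correspond to the half-edges of $\widehat G$ at $i$. By a cycle we mean an embedded circle in $\widehat G$.

Every half-edge corresponding to a simple pole lies on a cycle. This is clear for a nonseparating edge of $G$. For a separating edge of $G$, both sides are joined to $\ast$ by (iii). For a simple pole of $\mathcal{H}$, it holds because $\mathcal{H}$ has another pole and $G$ is connected.

List the cycles as $C_1,\dots,C_l$ and orient them. For a half-edge $h$, let $\epsilon_j(h)$ be $1$ if $C_j$ leaves the vertex through $h$, be $-1$ if it arrives through $h$, and be $0$ otherwise. Given real numbers $\lambda_1,\dots,\lambda_l$, set
\[
r_h=\sum_{j=1}^{l}\epsilon_j(h)\lambda_j .
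\]
These numbers satisfy \eqref{eq:match} and add up to zero at each vertex. We choose $\lambda_1,\lambda_2,\dots$ in this order, taking $\lambda_j$ so large that:\newline
(a) $r_h\neq0$ for each half-edge $h$ such that $C_j$ is the last cycle through $h$,\newline
(b) some diagram realizes $\mu_i$ with periods $r_h$, for each vertex $i$ such that $\mu_i$ has only simple poles and $C_j$ is the last cycle through $i$.

These conditions involve only $\lambda_1,\dots,\lambda_j$, and (a) clearly holds for large $\lambda_j$. In (b), the cycle $C_j$ uses exactly two half-edges at $i$. The others lie only on earlier cycles, so their numbers $r_h$ are already fixed and nonzero. The half-edge through which $C_j$ leaves has $r_h=\lambda_j+\mathrm{const}$. Thus Lemma~\ref{lem:simple} gives (b) for large $\lambda_j$.

This deals with all the patterns $\mu_i$ having only simple poles. Any other $\mu_i$ has a pole of order $b_0\geq2$. By (a), Lemma~\ref{lem:tree} realizes it with periods $r_h$ at all its simple poles.
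\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k=2$]
Choose a spanning tree of $G$, rooted at a vertex whose family contains a pole. At the root, let $P_0$ be this pole. At any other vertex, let $P_0$ be the pole of the half-edge leading to its parent. Apply Lemma~\ref{lem:tree} to each $\mu_i$ with this choice of $P_0$, treating children before their parent. At a half-edge of the tree leading to a child, prescribe the period already obtained for the pole $P_0$ of that child. Everywhere else, prescribe the period $1$. Then \eqref{eq:match} holds along the tree by construction, and both halves of any other edge have period $1$.
\end{proof}

\begin{ex}
Consider the representation of $\mathcal{H}^{2}(2,-2)$ with one vertex and one loop. The diagram for $(2,-2^{3})$ is a figure eight with two edges of length $1$. The cylinder of $F$ joins its two inner faces. The outer face is a half-infinite cylinder of circumference $2$.
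\end{ex}

\section{Saddle connections in irreducible strata}

Let $q=\phi^{2/k}$. The \emph{slope} of a nonzero tangent vector $u$ at a regular point is the number $\theta\in[0,\pi)$ such that $q(u)$ has argument $2\theta$. It is constant along a saddle connection. In particular, a saddle connection does not cross itself.

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let $(X,\phi)$ have genus zero and more than $N(N-1)/2$ saddle connections. We construct a graph representation of level one.

The horizontal directions divide the directions issuing from the conical singularities into $N$ half-open sectors of angle $\pi$. Each slope occurs once in each sector. The two ends of a saddle connection are distinct directions of the same slope, so they lie in distinct sectors. Hence two distinct saddle connections $\gamma$ and $\gamma'$ join the same pair of sectors. Their slopes $\theta$ and $\theta'$ differ, since a saddle connection is determined by its initial direction. Set $\theta_0=(\theta+\theta')/2$.

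In each of the two sectors, shorten $\gamma$ and $\gamma'$ by the same small length and join their new endpoints by a chord inside the sector. We obtain a closed polygonal curve $c$ avoiding the singularities. Its only multiple points are finitely many crossings of $\gamma$ with $\gamma'$.

Each pole of order $k$ can be joined to a conical singularity by a path avoiding $c$. To see this, let $Z$ be its maximal open cylinder. A geodesic meeting $Z$ stays in $Z$ forever in at least one direction, so a geodesic segment with both endpoints outside $Z$ misses $Z$. This applies to $\gamma$ and $\gamma'$, and then to the chords. We can therefore take a path through $Z$ to a conical singularity of its boundary. Fix such a path for each pole of order $k$.

We now modify $c$ in small disks avoiding these paths and the singularities, using flat charts rotated so that the slope $\theta_0$ is vertical. The chords are then horizontal, and near each of its four corners $c$ is the graph of a function. We smooth this function. Near a crossing, $c$ consists of the graphs of two affine functions. We replace them by their maximum and their minimum, smoothed so that the two graphs become disjoint. The result is a nonempty union of disjoint smooth simple closed curves which never have slope $\theta_0$. Let $\alpha$ be one of them.

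Let $D$ be either of the two disks bounded by $\alpha$. Choose a coordinate $z$ on the sphere with $\infty$ in the other disk, write $q=Q(z)dz^2$, and orient $\alpha$ as the boundary of $D$. The loop $Q(\alpha(t))\alpha'(t)^2$ in $\mathbb{C}^{\ast}$ never has argument $2\theta_0$, so its winding number is $0$. Since $\alpha$ is simple, $\alpha'$ has winding number $1$. Hence $Q\circ\alpha$ has winding number $-2$. By the argument principle, the orders of $\phi$ in $D$ add up to $-k$.

If $D$ contained no conical singularity, its only singularity would thus be a pole of order $k$. This is impossible, because the path fixed for that pole avoids $\alpha$ and ends at a conical singularity.

Take the graph with two vertices of weight zero joined by one edge, and assign to the vertices the singularities of the two disks. We have proved (i) and (ii). For $k=1$, each family has sum $-1$ and so contains a pole, which is (iii). Therefore the stratum is not irreducible.
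\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\mathcal{H}$ is irreducible, Proposition~\ref{prop:bound} applies. Otherwise, $\mathcal{H}$ has a graph representation with at least one edge. This holds by definition if $g=0$, and if $g>0$ we take one vertex of weight zero with $g$ loops. By Theorem~\ref{thm:main}, some surface of $\mathcal{H}$ contains a cylinder with a conical singularity on each boundary component. These two points are joined by infinitely many saddle connections, one for each number of turns around the cylinder.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} C. Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. 90 (2015), 255--286.

\bibitem{GT1} Q. Gendron and G. Tahar, \emph{Diff\'erentielles ab\'eliennes \`a singularit\'es prescrites}, J. \'Ec. polytech. Math. 8 (2021), 1397--1428.

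\bibitem{GT2} Q. Gendron and G. Tahar, \emph{Diff\'erentielles quadratiques \`a singularit\'es prescrites}, arXiv:2111.12653.

\bibitem{GT3} Q. Gendron and G. Tahar, \emph{Isoresidual fibration and resonance arrangements}, arXiv:2007.14872.

\bibitem{Gu} S. Gupta, \emph{Meromorphic quadratic differentials with half-plane structures}, arXiv:1301.0332.

\bibitem{MUW} M. M\"oller, M. Ulirsch and A. Werner, \emph{Realizability of tropical canonical divisors}, arXiv:1710.06401.

\bibitem{St} K. Strebel, \emph{Quadratic Differentials}, Springer, Berlin, 1984.

\bibitem{Ta0} G. Tahar, \emph{On the number of saddle connections in translation surfaces with poles}, arXiv:1603.06854.

\bibitem{Ta} G. Tahar, \emph{Counting saddle connections in flat surfaces with poles of higher order}, Geom. Dedicata 196 (2018), 145--186; arXiv:1606.03705.

\bibitem{Zo} A. Zorich, \emph{Explicit Jenkins--Strebel representatives of all strata of Abelian and quadratic differentials}, arXiv:1011.0395.

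\end{thebibliography}

\end{document}
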